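\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\setlength{\parskip}{3mm}

\title{Universal simple groups that are locally hereditarily just infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard examples of hereditarily just infinite profinite groups that occur as open subgroups of simple locally compact groups come from algebraic groups over local fields. We show that there are others, even among pro-$p$ groups. For every prime $p$ we construct an abstractly simple locally compact group whose compact open subgroups are hereditarily just infinite and virtually pro-$p$, and whose closed subgroups are, up to isomorphism, exactly the second countable groups that are locally elliptic and locally pro-$p$. No open subgroup of this group is linear over any field. We also construct a topologically simple group, again with hereditarily just infinite compact open subgroups, that is universal for all second countable, totally disconnected, locally elliptic groups.
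\end{abstract}

\begin{defn}
Topological groups are assumed to be totally disconnected, locally compact and second countable. Subgroups are closed, and generation is topological, unless we say otherwise. An infinite profinite group is \emph{just infinite} if its non-trivial normal subgroups are all open, and \emph{hereditarily just infinite} (h.j.i.) if each of its open subgroups is just infinite. A group is \emph{locally h.j.i.}\ if all its compact open subgroups are h.j.i., \emph{locally pro-$p$} if it has an open pro-$p$ subgroup, and \emph{locally elliptic} if it is the union of an ascending sequence of compact open subgroups. A \emph{simple envelope} of a profinite group $U$ is a topologically simple group that contains $U$ as an open subgroup.
\end{defn}

It is known that h.j.i.\ groups can be very far from linear. The Nottingham group contains every countably based pro-$p$ group (Camina \cite{Cam}). Wilson \cite{Wil} constructed h.j.i.\ groups that are not virtually pro-$p$, including one that contains every countably based profinite group, and Reid \cite{Rei} characterised the h.j.i.\ groups that are not virtually pro-$p$ in terms of inverse systems.

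One might still hope to single out the algebraic examples by asking for a simple envelope. Barnea, Ershov and Weigel \cite{BEW} studied simple envelopes by means of abstract commensurators, and used commensurators to sort h.j.i.\ groups into types. The Nottingham group has no simple envelope for $p\geq 5$, by Ershov's computation of its commensurator \cite{Ers}. Simple envelopes do exist for certain abelian groups \cite{Wis}, branch groups \cite{BEW} and groups of infinite triangular matrices \cite{GRW}, but those groups are not h.j.i. To our knowledge, every h.j.i.\ group previously known to have a simple envelope is linear. In the linear case there is a classification.

\begin{thm}[Caprace--Stulemeijer \cite{CS}, Corollary 1.3]\label{cs}
Let $G$ be a non-discrete topologically simple group with a compact open subgroup that is linear over a local field. If $G$ has no soluble open subgroup, then $G$ is a simple algebraic group over a local field; in particular it is compactly generated.
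\end{thm}

We show that both conclusions fail if `linear' is replaced by `h.j.i.'. Theorem \ref{thma} gives a topologically simple, locally h.j.i.\ group that contains every locally elliptic group. It combines the embedding property of Wilson's group with that of Hall's universal locally finite group \cite{Hal}. Our main result, Theorem \ref{thmb}, does the same within the class of locally pro-$p$ groups, with a group that is simple as an abstract group. This case needs a different construction, since just infinite pro-$p$ groups are finitely generated and so leave much less freedom.

Our groups are not compactly generated. We do not settle whether a \emph{compactly generated}, topologically simple, locally h.j.i.\ group must be algebraic; such groups form one of the five types in \cite[\S1.4]{CRW}.

Both constructions use the following criterion. Condition (ii) adapts the method of \cite{Wil} and \cite{Rei}, in which a normal subgroup that is visible in one finite quotient is forced to be large in all later ones.

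\begin{lem}\label{crit}
Let $G$ be a non-discrete group that is the union of compact open subgroups $G_1\leq G_2\leq\cdots$. Let $K_1\geq K_2\geq\cdots$ be open subgroups of $G_1$ with trivial intersection, and let $M_n\unlhd G_n$. Suppose that:
\begin{enumerate}[(i)]\itemsep0pt
\item each non-trivial element of $G$ lies in only finitely many $M_n$;
\item each subgroup of $G_n$ normalised by $K_n$ is open or is contained in $M_n$;
\item each proper normal subgroup of $G_n$ is contained in $M_n$.
\end{enumerate}
Then $G$ is topologically simple and locally h.j.i.
\end{lem}

\begin{proof}
Let $U$ be a compact open subgroup of $G$ and let $1\neq N\unlhd U$. For large $n$ we have $K_n\leq U\leq G_n$ by compactness, and $N\not\leq M_n$ by (i). So $N$ is open by (ii). If instead $1\neq N\unlhd G$, then $N\cap G_n\not\leq M_n$ for all large $n$. Hence $N\geq G_n$ for all large $n$, by (iii).
\end{proof}

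\begin{defn}
An \emph{exhaustion} of a group $H$ is a chain of compact open subgroups
\[
\cdots\leq N_2\leq N_1=H_1\leq H_2\leq\cdots
\]
with trivial intersection and with union $H$, such that $N_n\unlhd H_n$ and $|H_n:N_n|\leq n$ for all $n$.
\end{defn}

Every locally elliptic group has an exhaustion starting from any given compact open subgroup $H_1$: choose a chain with all the properties except the bound on the index, and then repeat each pair $(H_n,N_n)$ often enough.

We will also use the following remark. Let $\theta:H\to G$ be a continuous injective homomorphism such that $\theta^{-1}(G_1)$ is compact for some compact open subgroup $G_1$ of $G$. Then $\theta$ is a topological isomorphism onto a closed subgroup. Indeed, it maps the open subgroup $\theta^{-1}(G_1)$ homeomorphically onto the compact group $\theta(H)\cap G_1$.

\begin{thm}\label{thma}
There is a topologically simple, locally h.j.i.\ group $G$ whose closed subgroups are, up to isomorphism, exactly the locally elliptic groups. The compact open subgroups of $G$ are not virtually prosoluble.
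\end{thm}

\begin{proof}
We use B. H. Neumann's theorem \cite{Neu} that two finite groups with a common subgroup $F$ embed in a finite group in which their intersection is exactly $F$.

Define non-abelian finite simple groups $X_n$ recursively, starting with $X_1=\mathrm{Alt}(5)$. Choose a non-abelian finite simple group $T_n$ that contains every group of order at most $n+1$. Let $Y_n=T_n\wr X_n$ be the regular wreath product, with base group $B_n$ and projection $\pi_n:Y_n\to X_n$. Apply Neumann's theorem finitely many times, and embed the result in an alternating group. This gives a simple group $X_{n+1}\geq Y_n$ with the following property.

$(*)$ If $F\leq F'$ and $|F'|\leq n+1$, then every embedding $F\to Y_n$ extends to an embedding $F'\to X_{n+1}$ under which the preimage of $Y_n$ is $F$.

Let $G_n$ be the profinite group of sequences $(x_k)_{k\geq n}$ such that $x_n\in X_n$, and $x_{k+1}\in Y_k$ and $\pi_k(x_{k+1})=x_k$ for all $k\geq n$. Deleting the first term identifies $G_n$ with an open subgroup of $G_{n+1}$. Let $G=\bigcup_n G_n$, with each $G_n$ open. Let $M_n=K_n$ be the subgroup of $G_n$ defined by $x_n=1$. The $M_n$ descend and have trivial intersection, which gives (i) of Lemma \ref{crit}. Moreover $G_n/M_n\cong X_n$ and $M_n/M_{n+1}\cong B_n$. In particular no open subgroup of $G$ is prosoluble.

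Let $N\leq G_n$ be normalised by $M_n$, and suppose that $N$ contains $g=(x_k)$ with $x_n\neq1$. For $k\geq n$ we have $x_k\neq 1$, so $x_{k+1}$ moves every simple factor of $B_k$. The normal subgroup $[B_k,x_{k+1}]$ of $B_k$ therefore projects non-trivially to every factor, and so equals $B_k$. Since $[M_k,g]\leq N\cap M_k$, it follows that $(N\cap M_k)M_{k+1}=M_k$ for all $k\geq n$. Hence $N\geq M_n$. This proves (ii), and also (iii) because $X_n$ is simple. So $G$ is topologically simple and locally h.j.i.

Subgroups of $G$ are locally elliptic, since $G$ is. Conversely, let $H$ have an exhaustion $(H_n,N_n)$. We construct homomorphisms $\theta_n:H_n\to X_n$ with kernel $N_n$, starting with the trivial homomorphism $\theta_1$. Given $\theta_n$, regard $F=H_n/N_{n+1}$ as a subgroup of $T_n$. The diagonal subgroup of $B_n$ commutes with $X_n$, so there is an embedding
\[
F\to T_n\times X_n\leq Y_n,\qquad hN_{n+1}\mapsto(hN_{n+1},\theta_n(h)).
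\]
Extend it to $H_{n+1}/N_{n+1}$ by $(*)$ to obtain $\theta_{n+1}$. Then $\theta_{n+1}^{-1}(Y_n)=H_n$, and $\pi_n\theta_{n+1}=\theta_n$ on $H_n$. Setting $\theta(h)=(\theta_k(h))_{k\geq n}$ for $h\in H_n$ gives a continuous injective homomorphism $H\to G$. If $h\in H_{n+1}\setminus H_n$ then $\theta(h)\notin G_n$. Thus $\theta^{-1}(G_1)=H_1$, and $\theta$ is a closed embedding.
\end{proof}

The equation $[B_k,x_{k+1}]=B_k$ has no counterpart in finite $p$-groups. In a pro-$p$ example, moreover, all sufficiently deep layers must lie in the Frattini subgroup of any given compact open subgroup, although they are to be normalised by larger and larger groups. These requirements can nevertheless be met.

\begin{thm}\label{thmb}
Let $p$ be a prime. There is a locally pro-$p$, locally h.j.i.\ group $G$ that is simple as an abstract group, and whose closed subgroups are, up to isomorphism, exactly the groups that are locally elliptic and locally pro-$p$.
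\end{thm}

\begin{cor}\label{cor}
For every prime $p$ there is an h.j.i.\ pro-$p$ group $U$ with the following properties.
\begin{enumerate}[(i)]\itemsep0pt
\item Every open subgroup of $U$ contains every countably based pro-$p$ group, and so is not linear over any field.
\item $U$ has a simple envelope that is not compactly generated and that contains every countable locally finite group as a discrete subgroup.
\end{enumerate}
\end{cor}

\begin{proof}
Let $U$ be an open pro-$p$ subgroup of the group $G$ of Theorem \ref{thmb}. Let $P$ be the product of countably many copies of each finite $p$-group. Then $P$ contains every countably based pro-$p$ group, and each open subgroup of $P$ contains a copy of $P$. As $P$ embeds in $G$, it embeds in every open subgroup of $U$. By Zassenhaus's theorem, the soluble subgroups of a linear group have bounded derived length, so $P$ is not linear. This proves (i). Countable discrete locally finite groups are locally elliptic and locally pro-$p$, so they embed in $G$. In particular $G$ is not compact. Being locally elliptic, it is therefore not compactly generated.
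\end{proof}

To prove Theorem \ref{thmb} we replace wreath products by matrix rings. We construct compact local rings $R_n$ such that $R_n$ is an open subring of a full matrix ring over $R_{n+1}$, and take the union of the corresponding elementary groups. Recursions of this kind occur in the algebras associated with branch groups by Sidki \cite{Sid} and Bartholdi \cite{Bar}, and in Nekrashevych's algebras of subshifts \cite{Nek}. Ours come from Toeplitz sequences in the sense of Jacobs and Keane \cite{JK}. The point is that an element close to the identity over $R_1$ becomes non-scalar \emph{modulo the radical} once it is written as a matrix over $R_n$ for large $n$. The next two lemmas then apply to it. They use classical commutator calculations in general linear groups (compare \cite{Bas} and \cite{W72}), which we give in full.

\begin{defn}\label{ring}
Let $R$ be a quotient of the non-commutative power series ring $\bF_p\langle\langle x_0,x_1\rangle\rangle$ by a proper closed ideal. For $c\geq 0$, let $J^c$ be the image of the set of series with no terms of degree less than $c$, and put $J=J^1$. Fix $m\geq5$. A \emph{pair} $(x,v)$ consists of a column $x$ and a row $v$ of length $m$ over $R$, both non-zero modulo $J$, with $vx=0$. Let $E(c)$ be the subgroup of $\GL_m(R)$ generated by the matrices $1+xav$, where $(x,v)$ is a pair and $a\in J^c$. Put $E=E_m(R)=E(0)$.
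\end{defn}

The ideals $J^c$ form a base of open neighbourhoods of $0$, and $J^{c+d}$ is the closed additive span of the products $ab$ with $a\in J^c$ and $b\in J^d$. The ring $R$ is local with $R/J=\bF_p$. Call a set of columns, or of rows, \emph{independent} if it is linearly independent modulo $J$. An independent set extends to a basis, so the common kernel of $r$ independent rows is a free direct summand of rank $m-r$.

For a pair $(x,v)$, the map $a\mapsto 1+xav$ is a continuous homomorphism from the additive group of $R$. Choose a basis $b_1,\dots,b_m$ with $b_1=x$ and $vb_2=1$, and with $vb_i=0$ for $i>2$. This shows that $1+xav$ is conjugate in $\GL_m(R)$ to the elementary matrix $e_{12}(a)$. Each $E(c)$ is normal in $\GL_m(R)$ and lies in $1+\Mat_m(J^c)$.

\begin{lem}\label{elem}
The group $E$ is the closed commutator subgroup of $\GL_m(R)$, and $E(c)$ is open in $E$ for every $c$.
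\end{lem}

\begin{proof}
The matrix $e_{12}(a)$ is a commutator of $e_{13}(a)$ and $e_{32}(1)$, so $E$ is topologically perfect. By Gaussian elimination, each element of $\GL_m(R)$ is congruent modulo $E$ to a diagonal matrix. For a unit $u$, the matrix $\diag(u,u^{-1})$ is a product of elementary matrices. Hence each coset of $E$ has a representative of the form $\diag(u,1,1,\dots,1)$, and also one of the form $\diag(1,u,1,\dots,1)$. Matrices of the first form commute with those of the second, so $\GL_m(R)/E$ is abelian. This proves the first assertion.

Let $c\geq1$ and let $C=1+\Mat_m(J^c)$. By Gaussian elimination again, each element of $C$ is congruent modulo $E(c)$ to a diagonal matrix $\delta\in C$. We have $\delta e_{12}(a)\delta^{-1}\in e_{12}(a)e_{12}(J^c)$ for all $a\in R$. So $C$ centralises $e_{12}(R)$ modulo $E(c)$. As $C$ and $E(c)$ are normal in $\GL_m(R)$, it follows that $[C,E]\leq E(c)$. Thus the centre of $E/E(c)$ has finite index, and by Schur's theorem the commutator subgroup of $E/E(c)$ is finite. Since $E$ is topologically perfect, $E/E(c)$ is finite.
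\end{proof}

\begin{lem}\label{trans}
Let $N$ be a subgroup of $\GL_m(R)$ that is normalised by $E(c)$, where $c\geq0$. Suppose that some $g\in N$ is not scalar modulo $J$. Then $N\geq E(10c)$.
\end{lem}

\begin{proof}
Say that a pair $(x,v)$ has \emph{level} $k$ if $1+xJ^kv\subseteq N$. We first find one pair of level $2c$.

Choose a non-zero column $x$ over $\bF_p$ that is not an eigenvector of $g$ modulo $J$, and a row $v$ over $\bF_p$ with $vx=0$ and $vg^{-1}x\notin J$. Put $x'=gx$ and $v'=vg^{-1}$. Then $x,x'$ are independent, and so are $v,v'$. As $m-2\geq3$, there is a column $y$ with $vy=v'y=0$ such that $x,x',y$ are independent. Choose a row $w$ with $wx=1$ and $wx'=wy=0$. For $a,b\in J^c$, the group $N$ contains
\[
h=g(1+xav)g^{-1}(1+xav)^{-1}=(1+x'av')(1-xav).
\]
Since $hy=y$ and $wh=w-av$, it also contains
\[
h^{-1}(1+ybw)h(1+ybw)^{-1}=\bigl(1+yb(w-av)\bigr)(1-ybw)=1-ybav.
\]
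So $(y,v)$ has level $2c$.

Now let $(z,u)$ be any pair of level $k$, and let $(z',u)$ be a pair with the same row. Suppose first that $z,z'$ are independent, and choose a row $w'$ with $w'z=1$ and $w'z'=0$. For $a\in J^k$ and $b\in J^c$ we have
\[
(1+z'bw')(1+zau)(1+z'bw')^{-1}(1+zau)^{-1}=1+z'bau,
\]
so $(z',u)$ has level $k+c$. In general, we can pass through a column in $\ker u$ that is independent of each of $z$ and $z'$, and so $(z',u)$ has level $k+2c$. Symmetrically, changing the row of a pair raises the level by at most $2c$.

Finally, let $(x_2,v_2)$ be an arbitrary pair. Choose a row $v_1$ with $v_1y=0$ such that $v_1,v_2$ are independent. Choose a column $x_1\in\ker v_1\cap\ker v_2$ that is non-zero modulo $J$. The sequence of pairs
\[
(y,v),\quad(y,v_1),\quad(x_1,v_1),\quad(x_1,v_2),\quad(x_2,v_2)
\]
shows that $(x_2,v_2)$ has level $2c+4\cdot 2c=10c$.
\end{proof}

We now choose the rings. They are defined by sequences in which a short segment determines its own position modulo a much longer period. The gap between these two lengths leaves room for the embeddings.

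\begin{defn}\label{words}
For $n\geq1$ put
\[
m_n=(n+1)!,\qquad q_n=4m_n,\qquad \lambda_n=2(q_n+5),\qquad d_n=q_n(q_n+5)=2\lambda_nm_n.
\]
Put $D_1=6$ and $D_{n+1}=d_nD_n$. Let $u_n$ be the binary word of length $d_n$ formed by concatenating the $q_n$ \emph{pieces}
\[
1\,1\,0^k\,1\,0^{q_n+2-k}\qquad(k=1,\dots,q_n).
\]
Define sequences $f_n:\{1,2,\dots\}\to\{0,1\}$ as follows. If $i\equiv r \pmod{d_n}$ with $0<r<d_n$, then $f_n(i)$ is the $r$th letter of $u_n$. At the remaining positions, put $f_n(d_ni)=f_{n+1}(i)$. (This recursion terminates for every argument.) For $0\leq i\leq j$, write $f_n(i,j]$ for the word $f_n(i+1)\cdots f_n(j)$, and call these words the \emph{factors} of $f_n$.

Identify binary words with monomials in $x_0,x_1$. Let $R_n$ be the quotient of $\bF_p\langle\langle x_0,x_1\rangle\rangle$ by the closed span of the words that are not factors of $f_n$. This is an infinite ring of the kind in Definition \ref{ring}; write $J_n^c$ for its ideals $J^c$. Put $A_n=\Mat_{D_n}(R_n)$ and $I_n(c)=\Mat_{D_n}(J_n^c)$.
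\end{defn}

We realise all the $A_n$ inside one ring. This is the ring of matrices over $\bF_p$, with rows and columns indexed by $\{0,1,2,\dots\}$, that have only finitely many non-zero diagonals below the main diagonal. The \emph{$n$-blocks} of a matrix are obtained by cutting it into squares of size $D_n$, indexed from $0$.

An element of $A_n$ is a formal sum $\sum_w a_ww$ over the factors $w$ of $f_n$, with $a_w\in\Mat_{D_n}(\bF_p)$. Identify it with the infinite matrix whose $n$-block in position $(i,j)$ is $a_{f_n(i,j]}$ if $i\leq j$, and is zero otherwise. This respects multiplication, because the factorisations of $f_n(i,j]$ into two words correspond to the integers $k$ with $i\leq k\leq j$. Thus:

\emph{$A_n$ consists of the matrices that are upper triangular with respect to $n$-blocks, and whose $n$-block in position $(i,j)$, for $i\leq j$, depends only on the word $f_n(i,j]$.}

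The topology of the compact ring $A_n$ is that of entrywise convergence. The ideal $I_n(c)$ consists of those elements whose $n$-blocks vanish for $j-i<c$. Reduction modulo $J_n$ takes a matrix to its top left $n$-block. For a finite square matrix $b$, write $b^\infty=\diag(b,b,\dots)$. The elements of $A_n$ with constant entries are the matrices $b^\infty$ with $b\in\Mat_{D_n}(\bF_p)$.

\begin{lem}\label{tower}
We have $A_n\subseteq A_{n+1}$. Conversely, if $a\in A_{n+1}$ and the $n$-blocks of $a$ vanish in all positions $(i,j)$ with $j-i<\lambda_n$, then $a\in I_n(2)$. In particular $I_{n+1}(2)\subseteq I_n(2)$.
\end{lem}

\begin{proof}
Let $i\leq j$, and write $i=d_nk+r$ and $j=d_nl+s$ with $0\leq r,s<d_n$. The word $f_n(i,j]$ is determined by the triple
\[
\bigl(r,\ s,\ f_{n+1}(k,l]\bigr).
\]
The $n$-block in position $(i,j)$ is the $(r,s)$ sub-block of the $(n+1)$-block in position $(k,l)$. Hence $A_n\subseteq A_{n+1}$. Also, for any $a\in A_{n+1}$, the $n$-block of $a$ in position $(i,j)$ depends only on the triple.

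For the converse, it is therefore enough to show that $f_n(i,j]$ determines the triple when $j-i\geq\lambda_n$. The sequence $f_n$ is a concatenation of copies of $u_n$, each with its last letter possibly changed to $1$. The word $110$ occurs in it precisely at the beginnings of the pieces. A factor of length at least $\lambda_n$ contains a whole piece starting at its first occurrence of $110$. The length of the first run of zeros in this piece tells us which piece of $u_n$ it is. So the factor determines $r$. Its length then determines $s$ and $l-k$, and its letters at the multiples of $d_n$ spell $f_{n+1}(k,l]$.

For the last assertion, note that $l-k\geq2$ implies $j-i>d_n\geq\lambda_n$.
\end{proof}

The last lemma provides the representations from which the embeddings will be assembled.

\begin{lem}\label{reps}
Let $(H_n,N_n)$ be an exhaustion of a group $H$, with $H_1$ a pro-$p$ group. There are homomorphisms $\rho_n:H_n\to\SL_{D_n}(\bF_p)$, with kernel $N_n$ and with no non-trivial scalar matrix in the image, such that the following hold.
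\begin{enumerate}[(i)]\itemsep0pt
\item If $h\in H_n$, then the diagonal $n$-blocks of $\rho_{n+1}(h)$ all equal $\rho_n(h)$, and its $n$-block in position $(i,j)$, for $i\neq j$, vanishes unless $j-i\geq2\lambda_n$.
\item If $h\in H_{n+1}\setminus H_n$, then $\rho_{n+1}(h)$ is not upper triangular with respect to $n$-blocks.
\end{enumerate}
\end{lem}

\begin{proof}
We arrange that $\rho_n$ is afforded by a free left $\bF_p[H_n/N_n]$-module $V_n$ of even rank. The kernel is then $N_n$, and all determinants are $1$. There is a non-zero fixed vector, so no non-trivial scalar occurs. Start with $V_1=\bF_p^6$.

Suppose that $V_n$ has been chosen, of rank $e$. Put
\[
t=|H_{n+1}:H_n|\,|N_n:N_{n+1}|=|H_{n+1}:N_{n+1}|/|H_n:N_n|.
\]
Then $t\leq n+1$, so $t$ divides $m_n$. As $N_n/N_{n+1}$ is a $p$-group, its regular module has a series with trivial one-dimensional factors. Inducing this series to $H_n$ gives a series of $\bF_p[H_n/N_{n+1}]$ whose factors are all isomorphic to $\bF_p[H_n/N_n]$.

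As an $H_n$-module, $\bF_p[H_{n+1}/N_{n+1}]$ is a direct sum of copies of $\bF_p[H_n/N_{n+1}]$, one for each coset of $H_n$. It therefore has a series of length $t$ with factors $\bF_p[H_n/N_n]$, whose first non-zero term is supported on $H_n/N_{n+1}$. No element of $H_{n+1}\setminus H_n$ preserves this term. Taking the $e$th direct power gives a series of length $t$ with factors $V_n$. Now take the direct sum $V'$ of $m_n/t$ copies of the resulting module, and concatenate their series.

In a suitable basis, each $h\in H_{n+1}$ acts on $V'$ by a matrix $\sigma(h)$ with $n$-blocks $\sigma(h)_{ij}$, for $0\leq i,j<m_n$. This matrix is block upper triangular if and only if $h\in H_n$, and in that case its diagonal blocks all equal $\rho_n(h)$.

Let $V_{n+1}$ be the direct sum of $2\lambda_n$ copies of $V'$. It is free of even rank over $\bF_p[H_{n+1}/N_{n+1}]$, and has dimension $2\lambda_nm_nD_n=D_{n+1}$. Order its basis by interleaving the copies: for $0\leq r,s<2\lambda_n$, the $n$-block of $\rho_{n+1}(h)$ in position $(2\lambda_ni+r,\,2\lambda_nj+s)$ is $\sigma(h)_{ij}$ if $r=s$, and is zero otherwise. Both (i) and (ii) follow.
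\end{proof}

\begin{proof}[Proof of Theorem \ref{thmb}]
Let $L_n=E_{D_n}(R_n)\leq A_n^\times$, and write $L_n(c)$ for its subgroup $E(c)$. By Lemma \ref{elem}, $L_n$ is the closed commutator subgroup of $A_n^\times$, so $L_n\leq L_{n+1}$. By Lemma \ref{tower},
\[
L_{n+1}(2)\leq 1+I_{n+1}(2)\leq A_n^\times,
\]
so $L_n$ is normalised by $L_{n+1}(2)$. If $b\in\SL_{D_n}(\bF_p)$ is not scalar, then $b^\infty$ is an element of $L_n$ that is not scalar modulo $J_{n+1}$. Hence $L_n\geq L_{n+1}(20)$ by Lemma \ref{trans}, and $L_n$ is open in $L_{n+1}$ by Lemma \ref{elem}.

Let $L=\bigcup_nL_n$, with each $L_n$ open. Let $Z$ be the finite group of scalar matrices over $\bF_p$ that lie in $L$. Put $G=L/Z$, and let $G_n$ be the image of $L_n$. Each $G_n$ is virtually pro-$p$, since $1+I_n(1)$ is a pro-$p$ group. So $G$ is locally elliptic and locally pro-$p$, and the same is true of its subgroups. The commutator of $e_{12}(a)$ and $e_{23}(b)$ is $e_{13}(ab)$, and $J_1^{2c}\neq0$ for all $c$. Thus $G$ has no abelian open subgroup; in particular it is not discrete.

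We apply Lemma \ref{crit}. Take for $(K_n)$ any descending sequence of open subgroups of $G_1$ with trivial intersection. Take for $M_n$ the image of the group of elements of $L_n$ that are scalar modulo $J_n$. If an infinite matrix is not scalar, then its top left $n$-block is not scalar for any large $n$; this gives (i). Now let $N\leq G_n$ with $N\not\leq M_n$, and let $\tilde N$ be its preimage in $L_n$. If $N$ has open normaliser in $G_n$, then $\tilde N$ is normalised by $L_n(c)$ for some $c$, and so is open by Lemmas \ref{trans} and \ref{elem}. This gives (ii). If $N\unlhd G_n$, then we may take $c=0$, and $\tilde N=L_n$. This gives (iii). So $G$ is topologically simple and locally h.j.i.

Next let $N$ be a non-trivial normal subgroup of $G$, not assumed closed, and let $U$ be an open pro-$p$ subgroup of $G$. As $U$ is just infinite and not abelian, its closed commutator subgroup $U'$ is open, so $U$ is finitely generated. As $N$ is dense in $G$ and the Frattini subgroup of $U$ is open, we can choose generators $g_1,\dots,g_d$ of $U$ in $N$. Every element of $U'$ has the form $[y_1,g_1]\cdots[y_d,g_d]$ with $y_i\in U$; this holds in any pro-$p$ group generated by $g_1,\dots,g_d$ (see \cite{DDMS}, proof of Proposition 1.19). Hence $N\geq U'$. So $N$ is open, therefore closed, and $N=G$. Thus $G$ is simple as an abstract group.

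It remains to embed a given locally elliptic, locally pro-$p$ group $H$. Choose an exhaustion of $H$ with $H_1$ pro-$p$, and take $\rho_n$ as in Lemma \ref{reps}. For $c\geq1$, let $P_k(c)$ be the group of matrices $1+b\in\GL_{D_{k+1}}(\bF_p)$ such that the $k$-blocks of $b$ vanish for $j-i<c$. This group is generated by the elementary matrices that it contains. Each elementary matrix in $P_k(2\lambda_k)$ is a commutator of two elementary matrices in $P_k(\lambda_k)$. By Lemma \ref{tower},
\[
P_k(\lambda_k)^\infty\leq 1+I_k(2)\leq1+I_1(2)\leq A_1^\times.
\]
It follows that $P_k(2\lambda_k)^\infty\leq L_1$ for every $k$.

Let $h\in H_n$. Then $\rho_n(h)^\infty\in L_n$, since $\rho_n(h)\in\SL_{D_n}(\bF_p)$. By Lemma \ref{reps}(i),
\[
\rho_{k+1}(h)^\infty\in\rho_k(h)^\infty\,P_k(2\lambda_k)^\infty\qquad(k\geq n).
\]
So the matrices $\rho_k(h)^\infty$, for $k\geq n$, all lie in the one compact group $L_n$. They converge entrywise, because $\rho_k(h)$ is the top left $k$-block of $\rho_{k+1}(h)$. Let $\theta(h)\in L_n$ be their limit.

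The map $\theta:H\to L$ is a homomorphism, since its restriction to $H_n$ is a pointwise limit of homomorphisms into $L_n$. For $h\in H_k$, the top left $k$-block of $\theta(h)$ is $\rho_k(h)$. So each entry of $\theta(h)$ is a locally constant function on $H_n$, and $\theta$ is continuous. If $\theta(h)\in Z$, then $\rho_k(h)$ is scalar for all large $k$, so $h\in\bigcap_kN_k=1$. If $h\in H_{k+1}\setminus H_k$, then $\theta(h)\notin A_k$ by Lemma \ref{reps}(ii), and hence $\theta(h)\notin L_1Z$. Thus $\theta$ induces a continuous injective homomorphism $H\to G$ under which the preimage of $G_1$ is $H_1$. This is the required closed embedding.
\end{proof}

\end{document}
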